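\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vr}{\mathrm{vr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ave}{\mathrm{Ave}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bproof}{\noindent\textbf{Proof: }}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}

\title{A Direct Proof of the Volume Ratio Estimates\\
for Unconditional Direct Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gordon, Junge and Nielsen which
compares the $\ell_p$ volume ratio of an unconditional direct sum,
$1<p\le\infty$, with the volume ratios of the summands. The proof uses no
operator ideals. It removes the convexity constant from the upper
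estimate and replaces $p'$ by $\sqrt{p'}$ in the lower one.
\end{abstract}

\section*{Introduction}

In this paper we prove the main theorem of Gordon, Junge and Nielsen
\cite{GJN} by elementary convexity.

The volume ratio $\vr(Y,\ell_p)$ of a finite dimensional space $Y$
measures how much of its unit ball can be filled by a linear image of the
unit ball of $\ell_p$. Let $X=(\sum_{k=1}^m X_k)_E$, where $E$ has a
normalized 1-unconditional basis, $\dim X_k=n_k$ and $n=\sum_k n_k$. Put
\[
G_p=\Big(\prod_{k=1}^m \vr(X_k,\ell_p)^{n_k}\Big)^{1/n}.
\]
Theorem 2.6 of \cite{GJN} states that, with a universal constant $c_0$,
\[
\frac{G_p}{c_0\,p'}\le \vr(X,\ell_p)\le c_0\,C(r,p)\,K^r(E)K_p(E)\,G_p.
\tag{$*$}
\]
Here either $1<r\le p<\infty$ and $C(r,p)=\sqrt{r'}$, or
$(r,p)=(1,\infty)$ and $C(r,p)=1$. The numbers $K^r(E)$ and $K_p(E)$ are
the $r$-convexity and $p$-concavity constants of $E$. We shall show that
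for all $1<p\le\infty$
\[
\frac{G_p}{\sqrt{\pi e\,p'}}\le \vr(X,\ell_p)\le e\,K_p(E)\,G_p.
\]
Since $p'$, $C(r,p)$ and $K^r(E)$ are at least 1, this contains every case
of $(*)$, with $c_0=3$.

The only earlier proof of $(*)$ known to us is the original one. Its lower
estimate depends on the description of $\vr(\cdot,\ell_p)$ by $p'$-summing
operators due to Gordon and Junge \cite{GJ}, and on theorems of Pietsch
and Maurey. Its upper estimate passes through the Gordon-Lewis type
properties $\GL(r,p)$ of direct sums and the volume inequalities of
\cite{GJ} and \cite{GMP}. We work instead with Cartesian products
contained in $B_X$, whose volumes simply multiply. The paper is arranged
as follows.

In Section \ref{sec-1} we replace an image of an $\ell_p$-ball inside
$B_X$ by a product of comparable volume. This is the main step. We put the
generating vectors in the position of Lewis \cite{Le}, allowing only block
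diagonal changes of coordinates, and then cut each vector into its blocks.
Khintchine's inequality, applied to the signs of the blocks, keeps the
resulting product inside $\sqrt2B_X$. The same averaging occurs, for
summing norms, in \cite[Lemma 2.2]{GJN}. Positions of Lewis type were used
for volume estimates in $L_p$ in \cite{B2}, \cite{J} and \cite{LYZ}.

In Section \ref{sec-2} we show that $B_X$ contains a large product of
multiples of the balls $B_{X_k}$, and then deduce both estimates. The two
lemmas there are forms of the classical factorizations of Lozanovskii and
Maurey, and we include their proofs.

\setcounter{section}{-1}
\section{Notation and Preliminaries}
\label{sec-0}

All spaces are real, and $1/p+1/p'=1$. We write $B_Y$ for the unit ball of
$Y$, $B_p^N$ for that of $\ell_p^N$, and $|Z|$ for the volume of a set $Z$.
Unit vectors are meant in the Euclidean norm $\|\cdot\|_2$, and
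$u\otimes u$ is the operator $x\mapsto\langle x,u\rangle u$.

We identify $E$ with $\R^m$ through its basis, and $X_k$ with $\R^{n_k}$.
The blocks of $x\in\R^n=\prod_k\R^{n_k}$ are denoted by $x(k)$, so that
\[
\|x\|_X=\big\|(\|x(k)\|_{X_k})_{k=1}^m\big\|_E .
\]
The norm of $E$ is nondecreasing in the absolute values of the
coordinates. For signs $\e=(\e_k)$ the map $x\mapsto\e x=(\e_kx(k))_k$ is
an isometry of both $X$ and $X^*$. For $p<\infty$, $K_p(E)$ is the least
constant such that
\[
\Big(\sum_i\|y_i\|_E^p\Big)^{1/p}\le
K_p(E)\Big\|\Big(\sum_i|y_i|^p\Big)^{1/p}\Big\|_E
\]
for all finite families $(y_i)$ in $E$, the operations on the right being
coordinatewise. We have $K_\infty(E)=1$.

If $\dim Y=d$, then $\vr(Y,\ell_p)^d$ is by definition the infimum of
$|B_Y|/|T(B_{\ell_p})|$ over all contractions $T:\ell_p\to Y$. Let us call
a linear image of some $B_p^N$ an \emph{$\ell_p$-image}. Then
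\begin{equation}
\label{eq-def}
\vr(Y,\ell_p)^d=\inf\big\{|B_Y|/|Z| \ \big|\ Z\subseteq B_Y
\text{ is an $\ell_p$-image},\ |Z|>0\big\}.
\end{equation}
Indeed, $T(B_{\ell_p})$ is approximated in volume by convex hulls of
finitely many points $Tz_i$, $z_i\in B_{\ell_p}$. The $z_i$ may be taken
finitely supported if $p<\infty$ and finitely valued if $p=\infty$, and
then they lie in a subspace isometric to some $\ell_p^N$.

For $1<p<2$ we shall also need the standard inequality
\begin{equation}
\label{eq-ell}
\vr(Y,\ell_p)\le\vr(Y,\ell_2).
\end{equation}
To see it, let $\sigma$ be the rotation invariant probability on the
sphere. The map $\xi\mapsto\langle\cdot,\xi\rangle$ is a multiple of an
isometry of $\ell_2^d$ into $L_{p'}(\sigma)$. Discretizing $\sigma$ and
taking adjoints, we approximate $B_2^d$, and hence every centered
ellipsoid, from inside by $\ell_p$-images.

We quote three classical results. The first is Khintchine's inequality
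\begin{equation}
\label{eq-kh}
\Big(\sum_k a_k^2\Big)^{1/2}\le
\sqrt2\,\Big(\Ave_\e\Big|\sum_k\e_ka_k\Big|^s\Big)^{1/s},\qquad s\ge1 .
\end{equation}
The constant $\sqrt2$ is due to Szarek \cite{Sz}; any other universal
constant would only change the value of $c_0$. The second is the formula
for the volume of a sum of segments in $\R^d$ (see \cite{Sch}):
\begin{equation}
\label{eq-zon}
\Big|\sum_j[-y_j,y_j]\Big|=2^d\sum_{\#J=d}|\det(y_j)_{j\in J}|.
\end{equation}
The third is Urysohn's inequality $(|Z|/|B_2^n|)^{1/n}\le\int h_Z\,d\sigma$
for a convex body $Z\subseteq\R^n$ with support function
$h_Z(\xi)=\max_{z\in Z}\langle z,\xi\rangle$ (see \cite[Chapter 1]{P}).
Since $|B_2^n|^{1/n}\le\sqrt{2\pi e/n}$, it gives
\begin{equation}
\label{eq-ur}
|Z|^{1/n}\le\sqrt{\frac{2\pi e}{n}}\int_{S^{n-1}}h_Z\,d\sigma .
\end{equation}

Finally, for a unit vector $u\in\R^n$ and $1\le q<\infty$,
\begin{equation}
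\label{eq-mom}
\|\langle u,\cdot\rangle\|_{L_q(\sigma)}\le\sqrt{q/n}.
\end{equation}
In fact $l=\lfloor q\rfloor$ satisfies $l\le q\le 2l$, and the moment of
order $2l$ equals $\prod_{i=0}^{l-1}\frac{2i+1}{n+2i}\le(l/n)^l$.

\section{Images of $\ell_p$-Balls and Cartesian Products}
\label{sec-1}

Our first lemma is obtained by restricting the determinant argument of
Lewis \cite{Le} to block diagonal operators $A=\bigoplus_kA_k$, where
$A_k$ acts on $\R^{n_k}$.

\begin{lemma}
\label{lemma-lewis}
Let $1\le q<\infty$ and let $x_1,\dots,x_N$ be nonzero vectors spanning
$\R^n$. There are an invertible block diagonal operator $A$, unit vectors
$u_j$ and numbers $\lambda_j>0$ with $\sum_j\lambda_j=1$ such that
$Ax_j=\lambda_j^{1/q}u_j$ for all $j$ and
\begin{equation}
\label{eq-iso}
\sum_{j}\lambda_j\,u_j(k)\otimes u_j(k)=\frac1n I_{n_k},
\qquad 1\le k\le m.
\end{equation}
\end{lemma}

\bproof
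The block diagonal operators with $\sum_j\|Ax_j\|_2^q=1$ form a compact
set containing a nonzero multiple of the identity. Choose $A$ in this set
with $|\det A|$ maximal, and put $\lambda_j=\|Ax_j\|_2^q$ and
$u_j=Ax_j/\|Ax_j\|_2$. If $H$ is block diagonal, comparing $A$ with the
normalization of $(I+tH)A$ gives, for small real $t$,
\[
|\det(I+tH)|^{q/n}\le\sum_j\lambda_j\|u_j+tHu_j\|_2^q .
\]
Equality holds at $t=0$, so the derivatives agree there. Thus
$\frac1n\mathrm{tr}\,H=\sum_j\lambda_j\langle Hu_j,u_j\rangle$ for every
block diagonal $H$, which is (\ref{eq-iso}).
\eproof

The next estimate is a special case of a lemma of Ball
\cite[Lemma 4]{B1}.

\begin{lemma}
\label{lemma-ball}
If $v_j\in\R^d$ are unit vectors, $w_j\ge0$ and
$\sum_jw_j\,v_j\otimes v_j=cI_d$, then
$\big|\sum_jw_j[-v_j,v_j]\big|\ge(2c)^d$.
\end{lemma}

\bproof
A determinant of unit vectors has absolute value at most 1. Hence by
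(\ref{eq-zon}) and the Cauchy-Binet formula the volume is at least
\[
2^d\sum_{\#J=d}\Big(\prod_{j\in J}w_j\Big)|\det(v_j)_{j\in J}|^2
=2^d\det\Big(\sum_jw_j\,v_j\otimes v_j\Big)=(2c)^d.
\]
\eproof

We can now construct the product.

\begin{theorem}
\label{thm-prod}
Let $1<p\le\infty$ and let $Z\subseteq B_X$ be an $\ell_p$-image with
$|Z|>0$. There are $\ell_{\max(p,2)}$-images $Z_k\subseteq\R^{n_k}$ such
that
\[
Z_1\times\dots\times Z_m\subseteq\sqrt2\,B_X
\qquad\text{and}\qquad
|Z|^{1/n}\le\sqrt{\frac{\pi e\,p'}{2}}\,\Big(\prod_{k}|Z_k|\Big)^{1/n}.
\]
\end{theorem}

\bproof
Put $q=p'$ and $s=\min(q,2)$, so that $s'=\max(p,2)$. Write $Z=T(B_p^N)$,
where $T$ has no zero column, and apply Lemma \ref{lemma-lewis} to the
columns of $T$. Replacing each $B_{X_k}$ by $A_k(B_{X_k})$ replaces $B_X$
by $A(B_X)$. If we also replace $Z$ by $A(Z)$, the assertion is unchanged.
We may therefore assume that $A=I$, and then
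\begin{equation}
\label{eq-supp}
h_Z(\xi)=\Big(\sum_j\lambda_j|\langle u_j,\xi\rangle|^q\Big)^{1/q}
\le\|\xi\|_{X^*},\qquad\xi\in\R^n.
\end{equation}
By (\ref{eq-mom}) we have
$\int h_Z\,d\sigma\le(\int h_Z^q\,d\sigma)^{1/q}\le\sqrt{q/n}$, so
(\ref{eq-ur}) yields
\begin{equation}
\label{eq-small}
|Z|^{1/n}\le\frac{\sqrt{2\pi e\,q}}{n}.
\end{equation}

Write $u_j(k)=a_{jk}v_{jk}$, with $a_{jk}\ge0$ and $v_{jk}$ a unit vector
of $\R^{n_k}$, and put $w_{jk}=\lambda_ja_{jk}^2$. Then
\[
\sum_k a_{jk}^2=1,\qquad
\sum_jw_{jk}\,v_{jk}\otimes v_{jk}=\frac1nI_{n_k},\qquad
\sum_jw_{jk}=\frac{n_k}{n},
\]
the last two identities being (\ref{eq-iso}) and its trace. Let $\nu_k$ be
the probability on $\{1,\dots,N\}$ with weights $\frac{n}{n_k}w_{jk}$, and
define
\[
Z_k=\Big\{\sum_jw_{jk}f(j)\,v_{jk}\ \Big|\
\|f\|_{L_{s'}(\nu_k)}\le1\Big\}.
\]
This is an $\ell_{s'}$-image. Every $f$ with $|f|\le1$ is admissible, so
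$Z_k\supseteq\sum_jw_{jk}[-v_{jk},v_{jk}]$, and Lemma \ref{lemma-ball}
gives $|Z_k|\ge(2/n)^{n_k}$. Together with (\ref{eq-small}) this proves
the volume estimate.

To prove the inclusion, let $z\in\prod_kZ_k$, with $z(k)$ given by the
function $f_k$. Since $\sum_kn_k/n=1$, the function $(j,k)\mapsto f_k(j)$
has $L_{s'}$-norm at most 1 with respect to the weights $w_{jk}$. Starting
with H\"older's inequality, we get for every $\xi\in\R^n$
\begin{align*}
|\langle z,\xi\rangle|^s
&\le\sum_j\lambda_j\sum_ka_{jk}^2|\langle v_{jk},\xi(k)\rangle|^s\\
&\le\sum_j\lambda_j\Big(\sum_k\langle u_j(k),\xi(k)\rangle^2\Big)^{s/2}
&&\text{(Jensen, as $s\le2$ and $\textstyle\sum_ka_{jk}^2=1$)}\\
&\le2^{s/2}\,\Ave_\e\sum_j\lambda_j|\langle u_j,\e\xi\rangle|^s
&&\text{(by (\ref{eq-kh}))}\\
&\le2^{s/2}\,\Ave_\e\|\e\xi\|_{X^*}^s=2^{s/2}\|\xi\|_{X^*}^s
&&\text{(by (\ref{eq-supp}), as $s\le q$).}
\end{align*}
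Hence $\|z\|_X\le\sqrt2$.
\eproof

\section{Volume Ratios of Unconditional Direct Sums}
\label{sec-2}

Theorem \ref{thm-prod} will give the lower estimate. The upper one
requires two lemmas, the first of which uses the weights of Lozanovskii
\cite{Lo}; compare \cite[Lemma 2.3]{GJN}.

\begin{lemma}
\label{lemma-loz}
There is a $\beta\in B_E$ with positive coordinates such that
\[
|B_X|\le e^n\prod_k\beta_k^{n_k}|B_{X_k}|.
\]
\end{lemma}

\bproof
Let $\beta$ maximize $\prod_k\beta_k^{n_k}$ among the nonnegative vectors
of $B_E$. If $t$ is another such vector, the logarithmic derivative at
$\beta$ in the direction $t-\beta$ is at most 0, that is,
$\sum_kn_kt_k/\beta_k\le n$. Since
$\int_{\R^d}e^{-\|y\|_Y}dy=d!\,|B_Y|$ for every $d$-dimensional space $Y$,
we obtain
\[
|B_X|\le\int_{\R^n}\exp\Big(n-\sum_k\frac{n_k}{\beta_k}\|x(k)\|_{X_k}\Big)dx
=e^n\prod_k\frac{n_k!}{n_k^{n_k}}\,\beta_k^{n_k}|B_{X_k}|.
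\]
It remains to note that $n_k!\le n_k^{n_k}$.
\eproof

The second is the diagonal case of Maurey's factorization of positive
operators into $p$-concave lattices (see \cite[Section 1.d]{LT}), with the
usual separation proof.

\begin{lemma}
\label{lemma-sep}
Let $1<p\le\infty$ and let $\beta\in B_E$ have positive coordinates. There
is a probability $\mu$ on $\{1,\dots,m\}$ with positive weights such that
\begin{equation}
\label{eq-dom}
\|(\beta_kt_k)_k\|_E\le K_p(E)\,\|t\|_{L_p(\mu)},\qquad t\in\R^m.
\end{equation}
\end{lemma}

\bproof
For $p=\infty$ the uniform probability will do. Let $p<\infty$, put
$K=K_p(E)$ and $\beta t=(\beta_kt_k)_k$, and let $C$ be the convex hull of
the vectors $|t|^p=(|t_k|^p)_k$ with $\|\beta t\|_E>K$. If
$y=\sum_i\gamma_i|t^{(i)}|^p$ is a convex combination of such vectors, then
\[
K<\Big(\sum_i\gamma_i\|\beta t^{(i)}\|_E^p\Big)^{1/p}
\le K\|\beta y^{1/p}\|_E\le K\max_ky_k^{1/p}.
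\]
So $C$ is disjoint from $Q=(-\infty,1]^m$, and there is a nonzero
$\mu\in\R^m$ with
$\sup_Q\langle\mu,\cdot\rangle\le\inf_C\langle\mu,\cdot\rangle$.
Necessarily $\mu\ge0$, and we may assume that $\sum_k\mu_k=1$. Then
$\|\beta t\|_E>K$ implies $\|t\|_{L_p(\mu)}\ge1$, which gives
(\ref{eq-dom}) by homogeneity. Taking for $t$ the $k$-th basis vector
shows that $\mu_k>0$.
\eproof

We come to the main result.

\begin{theorem}
\label{thm-main}
Let $E$ be an $m$-dimensional space with a normalized 1-unconditional
basis, and let $X=(\sum_{k=1}^mX_k)_E$, where $\dim X_k=n_k$ and
$n=\sum_kn_k$. For every $1<p\le\infty$,
\[
\frac1{\sqrt{\pi e\,p'}}\Big(\prod_{k=1}^m\vr(X_k,\ell_p)^{n_k}\Big)^{1/n}
\le\vr(X,\ell_p)\le
e\,K_p(E)\Big(\prod_{k=1}^m\vr(X_k,\ell_p)^{n_k}\Big)^{1/n}.
\]
\end{theorem}

\bproof
For the left inequality, let $Z\subseteq B_X$ be an $\ell_p$-image of
positive volume, take $Z_k$ from Theorem \ref{thm-prod}, and put
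$t_k=\max_{z\in Z_k}\|z\|_{X_k}$. As $Z_k\subseteq t_kB_{X_k}$, formula
(\ref{eq-def}), together with (\ref{eq-ell}) if $p<2$, gives
\[
|t_kB_{X_k}|\ge\vr(X_k,\ell_p)^{n_k}|Z_k|.
\]
Choosing a point of norm $t_k$ in each $Z_k$, we see that
$\|(t_k)_k\|_E\le\sqrt2$. Therefore
$\prod_kt_kB_{X_k}\subseteq\sqrt2B_X$, and with $G_p$ as in the
introduction
\[
\sqrt2\,|B_X|^{1/n}\ge G_p\Big(\prod_k|Z_k|\Big)^{1/n}
\ge G_p\sqrt{\frac2{\pi e\,p'}}\;|Z|^{1/n}.
\]
Since $Z$ was arbitrary, the left inequality follows from (\ref{eq-def}).

For the right inequality, take $\beta$ from Lemma \ref{lemma-loz} and then
$\mu$ from Lemma \ref{lemma-sep}. Let $T_k:\ell_p\to X_k$ be arbitrary
surjective contractions. The space $W=L_p(\mu;\ell_p)$ is isometric to
$\ell_p$, and by (\ref{eq-dom})
\[
T(z_1,\dots,z_m)=K_p(E)^{-1}(\beta_1T_1z_1,\dots,\beta_mT_mz_m)
\]
defines a contraction from $W$ to $X$. Since $\mu$ is a probability, $B_W$
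contains $(B_{\ell_p})^m$, so $T(B_W)$ contains the product of the sets
$K_p(E)^{-1}\beta_kT_k(B_{\ell_p})$. Lemma \ref{lemma-loz} now gives
\[
\vr(X,\ell_p)^n\le\frac{|B_X|}{|T(B_W)|}
\le\big(eK_p(E)\big)^n\prod_k\frac{|B_{X_k}|}{|T_k(B_{\ell_p})|},
\]
and we take the infimum over $T_1,\dots,T_m$.
\eproof

\noindent\textbf{Remark: }
Unlike $K^r(E)$, the factor $K_p(E)$ cannot be omitted from $(*)$. If
$p=2$, $E=\ell_\infty^m$ and every $X_k=\R$, then $G_2=1$, while
$K_2(E)=\sqrt m$ and
$\vr(X,\ell_2)=2|B_2^m|^{-1/m}\ge\sqrt{2m/(\pi e)}$.

\end{document}
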